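\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{booktabs}
\usepackage[colorlinks,breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\Aa}{\mathbf{a}}
\newcommand{\Bb}{\mathbf{b}}
\newcommand{\Cc}{\mathbf{c}}
\newcommand{\Dd}{\mathbf{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bF}{\beta_{\mathrm{F}}}

\begin{document}

\title[Resonance counting via Cauchy's formula]{Resonance counting for hyperbolic surfaces via Cauchy's formula and Fourier decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Soares's fractal Weyl bound and essential spectral gap for convex cocompact hyperbolic surfaces. Averaging Cauchy's formula against the Patterson--Sullivan measure turns a refined transfer operator into an explicit integral operator, whose Hilbert--Schmidt norm can be estimated directly by Fourier decay.
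\end{abstract}
\maketitle

\section{Introduction}
Throughout, $X=\Gamma\backslash\HH^2$ is a convex cocompact hyperbolic surface which is non-elementary and has infinite area. We take $\Gamma$ to be a Schottky group as in Section~\ref{sec:schottky}, so that its limit set $\Lambda$ is a Cantor set in $\R$, of Hausdorff dimension $\delta\in(0,1)$. The resolvent $(\Delta_X-s(1-s))^{-1}$ of the Laplacian continues meromorphically to $\CC$, and its poles are called resonances; a general reference is \cite{Bor16}. They form a discrete set, symmetric about the real axis, whose rightmost point is $\delta$ \cite{Pa76,Sul79}.

The essential spectral gap $g(X)$ is the infimum of those $\sigma$ for which only finitely many resonances have real part greater than $\sigma$. Naud \cite{Naud05} showed that $g(X)<\delta$. Bourgain--Dyatlov \cite{BD17} made the improvement depend on $\delta$ alone, by means of the following estimate for the Patterson--Sullivan probability measure $\mu$ on $\Lambda$, based at $i$.

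\begin{theorem}[{\cite[Theorem~2]{BD17}}]\label{thm:BD}
There is $\beta>0$, depending only on $\delta$, with the following property. If $\varphi\in C^2(\R;\R)$ and $g\in C^1(\R;\CC)$ satisfy $\|\varphi\|_{C^2}+\|g\|_{C^1}\le C_0$ and $\inf_\Lambda|\varphi'|\ge C_0^{-1}$, then
\[
\left|\int e^{i\xi\varphi}g\,d\mu\right|\le C(\Gamma,C_0)\,|\xi|^{-\beta/2}\qquad\text{for }|\xi|>1.
\]
\end{theorem}

Call an exponent $\beta>0$ with this property \emph{admissible}, and let $\bF$ be the supremum of the admissible exponents. Fourier dimension never exceeds Hausdorff dimension \cite[\S3.6]{Mat15}, so $\bF\le\delta$. The gap obtained in \cite{BD17} is $g(X)\le\delta-\bF/8$.

Let $M_X(\sigma,T)$ be the number of resonances, with multiplicity, in the region $\mathrm{Re}(s)\ge\sigma$, $|\mathrm{Im}(s)-T|\le1$. Write $m_X(\sigma)$ for the infimum of all $\alpha\in\R$ with $M_X(\sigma,T)=O(T^\alpha)$ as $T\to\infty$. The bound $m_X(\sigma)\le\delta$ is due to Guillop\'e--Lin--Zworski \cite{GLZ}. After work of Naud \cite{Naud14} and Jakobson--Naud \cite{JN16} in the range $\sigma>\delta/2$, Dyatlov \cite{Dya19} obtained $m_X(\sigma)\le2(\delta-\sigma)$, and Cunningham \cite{Cun26} obtained $m_X(\sigma)\le4(\delta-\sigma)-\bF/2$. Soares recently improved on both.

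\begin{theorem}[Main Theorem; Soares {\cite[Theorem~1.2]{Soa26}}]\label{thm:main}
For every $\sigma\in(\delta/2,\delta]$,
\begin{equation}\label{eq:count}
m_X(\sigma)\le\Big(2+\frac{\bF}{\delta}\Big)(\delta-\sigma)-\frac{\bF}{2}.
\end{equation}
Consequently,
\begin{equation}\label{eq:gap}
g(X)\le\delta-\frac{\delta\bF}{4\delta+2\bF}.
\end{equation}
\end{theorem}

To get \eqref{eq:gap} from \eqref{eq:count}, take $\sigma\le\delta$ larger than the right side of \eqref{eq:gap}. Then $\sigma>\delta/2$ and $m_X(\sigma)<0$, so the integer $M_X(\sigma,T)$ vanishes for large $T$. Discreteness and symmetry leave finitely many resonances with $\mathrm{Re}(s)\ge\sigma$.

Our contribution is a simpler proof of \eqref{eq:count}. The proof in \cite{Soa26} estimates a Hilbert--Schmidt norm on the Bergman space of a thin complex neighborhood of $\Lambda$. That norm is an area integral, whereas Theorem~\ref{thm:BD} concerns integrals against $\mu$, and much of the work goes into passing from one to the other. We avoid this passage. We restrict holomorphic functions to the circles of radius $2/T$ centered at \emph{all} points of $\Lambda$, and give the centers the distribution $\mu$. Cauchy's formula then represents the transfer operator by an explicit kernel, whose $L^2$ norm is already an integral against $\mu$. Table~\ref{tab:compare} lists the resulting savings. From the literature we use Theorem~\ref{thm:BD}, the determinant formula for the Selberg zeta function and its relation to resonances, elementary distortion bounds, and textbook operator theory. No result of \cite{Soa25,Soa26} is assumed.

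\begin{table}[htbp]
\centering\small
\caption{Corresponding steps of the two proofs.}\label{tab:compare}
\begin{tabular}{p{0.23\textwidth}|p{0.40\textwidth}|p{0.26\textwidth}}
\toprule
Step & In \cite{Soa26} & Here\\
\midrule
Operator & Product of three refined operators & One refined operator\\
Kernel & Bergman kernel and its derivatives & Cauchy kernel\\
Passage to $\mu$ & Remez-type inequality, Taylor approximation, Ruelle--Perron--Frobenius & Not needed\\
Pairs of words & Separation lemma, three classes of pairs, lattice point estimate & One count of poles\\
Center of Jensen disk & Separate estimate for traces & The main estimate again\\
\bottomrule
\end{tabular}
\end{table}

Several ideas are borrowed. We keep the overall plan of \cite{Soa26} and its choice of the two scales $h$ and $\rho$ below. Working at distance $1/T$ from $\Lambda$ goes back to \cite{GLZ}, and counting zeros by Jensen's formula and a Hilbert--Schmidt norm appears in \cite{JN16,Dya19}. Refined transfer operators are due to Dyatlov--Zworski \cite{DZ20}, and Lemma~\ref{lem:factor} is a mirror image of a factorization in \cite{Soa25}. Cauchy's formula has been applied to transfer operators since Ruelle \cite{Rue76}; for the freedom to change function spaces, see Bandtlow--Jenkinson \cite{BJ08}. Finally, Fourier decay is applied to small real translates of $\mu$ in \cite[\S4]{BD17} and \cite[Lemma~2.3]{Cun26}. Our circles are a complex version of that device.

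Section~\ref{sec:prelim} collects the background on Schottky groups and transfer operators. In Section~\ref{sec:proof} we reduce the theorem to a bound on eigenvalues and then prove that bound.

\subsection{Notation}
Both $A\ll B$ and $A=O(B)$ mean $|A|\le CB$ for a constant $C$, and $A\asymp B$ means $A\ll B\ll A$. Constants may always depend on the Schottky data and on a fixed admissible exponent $\beta$. The length of an interval $J$ is $|J|$.

\subsection{Use of AI}
This proof was found and written up by an AI language model.

\section{Preliminaries}\label{sec:prelim}

\subsection{Schottky groups and combinatorial notation}\label{sec:schottky}
By \cite[Theorem~15.3]{Bor16}, we may describe $\Gamma$ as follows. There is a finite alphabet $\mathcal A$ with a fixed-point-free involution $j\mapsto\bar j$, and there are open disks $D_j\subset\CC$, $j\in\mathcal A$, with real centers and disjoint closures. The group is generated by elements $\gamma_j\in\mathrm{SL}_2(\R)$ such that $\gamma_{\bar j}=\gamma_j^{-1}$ and $\gamma_j$ maps the exterior of $D_{\bar j}$ in the Riemann sphere onto $D_j$.

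Our notation is that of \cite[\S2.1]{BD17}. A \emph{word} is a string $\Aa=a_1\cdots a_n$ of letters with $a_{k+1}\ne\bar a_k$ for all $k$; the empty word $\emptyset$ is allowed. We write $\Aa\to\Bb$ if $\Aa\Bb$ is again a word, and $\Aa\prec\Bb$ if $\Aa$ is a prefix of $\Bb$, possibly equal to it. For $\Aa\ne\emptyset$ put
\begin{gather*}
\Aa'=a_1\cdots a_{n-1},\qquad \bar\Aa=\bar a_n\cdots\bar a_1,\qquad \gamma_\Aa=\gamma_{a_1}\cdots\gamma_{a_n},\\
D_\Aa=\gamma_{\Aa'}(D_{a_n}),\qquad I_\Aa=D_\Aa\cap\R,
\end{gather*}
where $\gamma_\emptyset$ is the identity. Thus $\gamma_\Aa$ maps the exterior of $D_{\bar a_n}$ onto $D_\Aa$, a disk of diameter $|I_\Aa|$. We have $D_\Bb\subset D_\Aa$ if $\Aa\prec\Bb$, and two such disks are disjoint if neither word is a prefix of the other. There is $\theta<1$ with
\begin{equation}\label{eq:contract}
|I_{\Aa j}|\le\theta|I_\Aa|\qquad\text{whenever }\emptyset\ne\Aa\to j\in\mathcal A;
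\end{equation}
see \cite[\S2.1]{BD17}. The limit set consists of the points lying in $I_\Aa$ for arbitrarily long words $\Aa$.

For $\Aa\ne\emptyset$ let $x_\Aa=\gamma_{\bar\Aa}(\infty)$ be the pole of $\gamma_\Aa$. Then
\begin{equation}\label{eq:pole}
x_\Aa\in I_{\bar\Aa}\subset I_{\bar a_n},\qquad \gamma_\Aa'(z)=\frac{k_\Aa}{(z-x_\Aa)^2}\quad\text{for some }k_\Aa>0.
\end{equation}
In particular, $|x-x_\Aa|\asymp1$ when $x\in I_j$ and $\Aa\to j$.

\subsection{The standard transfer operator}
Let $D=\bigcup_jD_j$, and let $H^2(D)$ be the Hilbert space of square-integrable holomorphic functions on $D$. For $s\in\CC$ and $\Aa\neq\emptyset$ define an operator on $H^2(D)$ by
\[
U_{\Aa,s}f(z)=\begin{cases}\gamma_\Aa'(z)^sf(\gamma_\Aa(z)),& z\in D_j\text{ with }\Aa\to j,\\ 0,& z\in D_{\bar a_n}.\end{cases}
\]
The power is taken with the branch of $\log\gamma_\Aa'$ that is real on $I_j$. Set $U_{\emptyset,s}=1$. By the chain rule,
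\begin{equation}\label{eq:chain}
U_{j,s}U_{\Aa,s}=U_{\Aa j,s}\ \text{ if }\Aa\to j,\qquad U_{j,s}U_{\Aa,s}=0\ \text{ otherwise}.
\end{equation}

The transfer operator is $\LL_s=\sum_{j\in\mathcal A}U_{j,s}$. It is an entire family of trace class operators, and $\det(1-\LL_s)$ is the Selberg zeta function $Z_X(s)$ \cite[Lemma~15.7 and Theorem~15.10]{Bor16}. Every non-real resonance is a zero of $Z_X$, with the same multiplicity \cite{PP01}; see also \cite[Chapter~10]{Bor16}. Since $U_{j,s}$ is $\LL_s$ composed with the projection onto $H^2(D_j)$, formula \eqref{eq:chain} shows that each $U_{\Aa,s}$ with $\Aa\ne\emptyset$ is also an entire trace class family.

\subsection{Partitions and refined transfer operators}
With the convention $|I_\emptyset|=\infty$, put
\[
Z(\tau)=\{\Aa\ne\emptyset:\ |I_\Aa|\le\tau<|I_{\Aa'}|\},\qquad \LL_{\tau,s}=\sum_{\Aa\in Z(\tau)}U_{\Aa,s}\qquad(0<\tau\le1).
\]
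By \eqref{eq:contract}, the set $Z(\tau)$ is finite and each point of $\Lambda$ lies in exactly one $I_\Aa$ with $\Aa\in Z(\tau)$. Unlike \cite{DZ20,Soa26}, we sum over $Z(\tau)$ itself and not over the reversed words.

\begin{lemma}\label{lem:factor}
The function $\det(1-\LL_{\tau,s}^2)$ is the product of $Z_X(s)$ and an entire function.
\end{lemma}

\begin{proof}
The set $P=\{\Aa:|I_\Aa|>\tau\}$ is finite and closed under taking prefixes. The words $\Aa j$ with $\Aa\in P$ and $\Aa\to j$ run once through the disjoint union of $P\setminus\{\emptyset\}$ and $Z(\tau)$. Hence \eqref{eq:chain} gives the telescoping identity
\[
(1-\LL_s)\Big(1+\sum_{\Aa\in P\setminus\{\emptyset\}}U_{\Aa,s}\Big)=1-\LL_{\tau,s}.
\]
Multiply by $1+\LL_{\tau,s}$ and take determinants.
\end{proof}

\subsection{Bounds for Schottky groups}
We quote the following elementary estimates from \cite[Lemmas~2.5--2.8 and 2.10--2.12]{BD17}.

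\begin{lemma}\label{lem:bounds}
Uniformly over non-empty words $\Aa$ and $\Bb$:
\begin{enumerate}[(i)]
\item $\gamma_\Aa'(x)\asymp|I_\Aa|$ if $x\in I_j$ and $\Aa\to j$;
\item $|I_{\bar\Aa}|\asymp|I_\Aa|$, and $|I_{\Aa\Bb}|\asymp|I_\Aa||I_\Bb|$ if $\Aa\to\Bb$;
\item $|I_\Aa|\asymp\tau$ if $\Aa\in Z(\tau)$ and $0<\tau\le1$;
\item $\mu(I_\Aa)\asymp|I_\Aa|^\delta$, and $\mu(J)\ll|J|^\delta$ for every interval $J$.
\end{enumerate}
\end{lemma}

\section{Proof of the main theorem}\label{sec:proof}
Fix an admissible exponent $\beta$, and recall that $0<\beta\le\delta$. For large $T$ put
\begin{equation}\label{eq:param}
h=T^{-1},\qquad \rho=T^{-\beta/(2\delta)},\qquad \tau=h\rho,\qquad \kappa(\sigma)=\Big(2+\frac\beta\delta\Big)(\delta-\sigma)-\frac\beta2.
\end{equation}
Let $\lambda_n(s)$ be the non-zero eigenvalues of $\LL_{\tau,s}$, repeated according to algebraic multiplicity, and let $S(s)=\sum_n|\lambda_n(s)|^2$. Everything rests on one estimate.

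\begin{prop}\label{prop:main}
Fix $B\ge1$. If $T$ is sufficiently large and $|s-iT|\le B$, then
\[
S(s)\ll_B T^{\kappa(\mathrm{Re}(s))}.
\]
\end{prop}

\begin{proof}[Deduction of Theorem~\ref{thm:main} from Proposition~\ref{prop:main}]
Let $F(s)=\det(1-\LL_{\tau,s}^2)$. We have $F(s)=\prod_n(1-\lambda_n(s)^2)$ by \cite[Chapter~3]{Sim05}. Therefore $\log|F(s)|\le S(s)$ for all $s$, and $\log|F(s)|\ge-2S(s)$ whenever $S(s)\le1/2$.

Fix $\sigma\in(\delta/2,\delta]$ and $\epsilon\in(0,1)$, and set
\[
s_0=\delta+\epsilon^{-1}+iT,\qquad r=\delta+\epsilon^{-1}-\sigma.
\]
By Lemma~\ref{lem:factor}, the resonances counted by $M_X(\sigma,T)$ are zeros of $F$, of at least the same multiplicity. They lie within distance $\sqrt{r^2+1}\le r+\epsilon$ of $s_0$. The disk $|s-s_0|\le r+2\epsilon$ lies in the half-plane $\mathrm{Re}(s)\ge\sigma-2\epsilon$, and Proposition~\ref{prop:main} applies on this disk with $B$ depending only on $\epsilon$. Since $\kappa(\mathrm{Re}(s_0))<0$, we have $S(s_0)\le1/2$ for large $T$. As $\kappa$ is decreasing, Jensen's formula gives
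\[
M_X(\sigma,T)\,\log\frac{r+2\epsilon}{r+\epsilon}\le\max_{|s-s_0|=r+2\epsilon}S(s)+2S(s_0)\ll_\epsilon T^{\kappa(\sigma-2\epsilon)}.
\]
Letting $\epsilon\to0$ and then $\beta\to\bF$ proves \eqref{eq:count}.
\end{proof}

It remains to prove Proposition~\ref{prop:main}. From now on $T$ is large, $s=\sigma+it$ satisfies $|s-iT|\le B$, and constants may depend on $B$.

\subsection{Reduction to an integral operator over the limit set}
Equip the space
\[
Y=\Lambda\times\{u\in\CC:|u|=2h\}
\]
with the probability measure $d\nu=d\mu(x)\,du$, where $du$ is normalized arc length. For large $T$, the closed disk of radius $2h$ about any point of $\Lambda\cap I_j$ lies in $D_j$. So we can define
\[
R\colon H^2(D)\to L^2(Y,\nu),\qquad Rf(x,u)=f(x+u).
\]
This map is injective: if $Rf=0$, then, since $\mu(I_j)>0$, the function $f$ vanishes on a circle in each $D_j$.

Because $\tau\le h$, each $\Aa\in Z(\tau)$ has exactly one prefix in $Z(h)$. For $\Cc\in Z(h)$ and $j\in\mathcal A$ let
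\[
W(\Cc,j)=\{\Aa\in Z(\tau):\ \Cc\prec\Aa,\ \Aa\to j\}.
\]
If $\Aa\in W(\Cc,j)$, $x\in I_j$ and $|u|=2h$, then $x+u$ lies in the exterior of $D_{\bar a_n}$. Hence $\gamma_\Aa(x+u)\in D_\Aa\subset D_\Cc$, and so
\begin{equation}\label{eq:close}
|\gamma_\Aa(x+u)-y|\le h\qquad\text{for all }y\in I_\Cc.
\end{equation}
We may thus define a bounded kernel on $Y\times Y$ by setting, for $x\in\Lambda\cap I_j$ and $y\in\Lambda\cap I_\Cc$,
\begin{equation}\label{eq:kernel}
K(x,u;y,v)=\frac1{\mu(I_\Cc)}\sum_{\Aa\in W(\Cc,j)}\gamma_\Aa'(x+u)^s\,\frac{v}{y+v-\gamma_\Aa(x+u)}.
\end{equation}

\begin{lemma}\label{lem:kernel}
We have $S(s)\le\iint_{Y\times Y}|K|^2\,d\nu\,d\nu$.
\end{lemma}

\begin{proof}
Let $f\in H^2(D)$, $\Aa\in W(\Cc,j)$, $x\in\Lambda\cap I_j$ and $y\in\Lambda\cap I_\Cc$. By \eqref{eq:close}, Cauchy's formula on the circle of radius $2h$ about $y$ reads
\[
f(\gamma_\Aa(x+u))=\int_{|v|=2h}\frac{v}{y+v-\gamma_\Aa(x+u)}\,f(y+v)\,dv,
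\]
where $dv$ is again normalized arc length. Average this over $y\in I_\Cc$ with respect to $\mu$, multiply by $\gamma_\Aa'(x+u)^s$, and sum over $\Aa$ and $\Cc$. The result is
\[
R\LL_{\tau,s}=\mathcal KR,
\]
where $\mathcal K$ is the integral operator on $L^2(Y,\nu)$ with kernel $K$. Thus the injective map $R$ sends $\ker(\LL_{\tau,s}-\lambda)^k$ into $\ker(\mathcal K-\lambda)^k$ for all $\lambda$ and $k$. Every $\lambda_n(s)$ is therefore an eigenvalue of $\mathcal K$, of at least the same algebraic multiplicity. By the Schur--Weyl inequality \cite[Chapter~1]{Sim05}, the squared moduli of the eigenvalues of $\mathcal K$ sum to at most $\|\mathcal K\|_{\mathrm{HS}}^2=\iint|K|^2\,d\nu\,d\nu$.
\end{proof}

\subsection{Applying the Fourier decay bound}
Two terms of \eqref{eq:kernel} are almost orthogonal unless their poles are close, and close poles are rare. The next two lemmas make this precise.

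\begin{lemma}\label{lem:osc}
Let $\Aa,\Bb$ be non-empty words with $\Aa\to j$ and $\Bb\to j$. If $\|g\|_{C^1(I_j)}\ll1$, then
\[
\left|\int_{I_j}\Big(\frac{\gamma_\Aa'}{\gamma_\Bb'}\Big)^{it}g\,d\mu\right|\ll\big(1+T|x_\Aa-x_\Bb|\big)^{-\beta/2}.
\]
\end{lemma}

\begin{proof}
Put $\xi=2t(x_\Bb-x_\Aa)$. Since $t\asymp T$, the claim is trivial for $|\xi|\le1$, so assume $|\xi|>1$. By \eqref{eq:pole},
\[
t\,\frac{d}{dx}\log\frac{\gamma_\Aa'(x)}{\gamma_\Bb'(x)}=\frac{\xi}{(x-x_\Aa)(x-x_\Bb)}.
\]
So on $I_j$ the function $(\gamma_\Aa'/\gamma_\Bb')^{it}$ is a unimodular constant times $e^{i\xi\varphi}$, where $\varphi$ is the primitive of $(x-x_\Aa)^{-1}(x-x_\Bb)^{-1}$ vanishing at the midpoint of $I_j$. We have $\|\varphi\|_{C^2(I_j)}\ll1$ and $|\varphi'|\asymp1$ on $I_j$. Fix a real $\chi\in C_c^\infty(I_j)$ equal to $1$ near the compact set $\Lambda\cap I_j$, and apply Theorem~\ref{thm:BD} with phase $\chi\varphi+(1-\chi)\arctan$ and amplitude $\chi g$.
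\end{proof}

\begin{lemma}\label{lem:poles}
For all $\Cc\in Z(h)$, $j\in\mathcal A$, $x\in\R$ and $r\ge\rho$,
\[
\#\{\Aa\in W(\Cc,j):\ |x_\Aa-x|\le r\}\ll(r/\rho)^\delta.
\]
\end{lemma}

\begin{proof}
Write each $\Aa\in W(\Cc,j)$ as $\Cc\Dd$. Here $\Dd\ne\emptyset$ for large $T$, because $|I_\Aa|\le h\rho$ and $|I_\Cc|\asymp h$. Since $\bar\Aa=\bar\Dd\bar\Cc$, we get from \eqref{eq:pole} and Lemma~\ref{lem:bounds} that
\[
x_\Aa\in I_{\bar\Dd},\qquad |I_{\bar\Dd}|\asymp|I_\Aa|/|I_\Cc|\asymp\rho,\qquad \mu(I_{\bar\Dd})\asymp\rho^\delta.
\]
Distinct $\Aa$ give distinct words $\bar\Dd$. The words whose intervals contain a given point form a chain under $\prec$, so by \eqref{eq:contract} each point lies in only $O(1)$ of the intervals $I_{\bar\Dd}$. Those intervals with $|x_\Aa-x|\le r$ all lie in one interval of length $O(r)$, which has measure $O(r^\delta)$. Comparing measures proves the claim.
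\end{proof}

\subsection{Proof of the eigenvalue bound}
We now prove Proposition~\ref{prop:main}. Fix $j\in\mathcal A$, $\Cc\in Z(h)$, $y\in\Lambda\cap I_\Cc$, and $u,v$ of modulus $2h$. Write $W=W(\Cc,j)$. By \eqref{eq:pole}, for $x\in\Lambda\cap I_j$ we have
\[
K(x,u;y,v)=\frac{\tau^\sigma}{\mu(I_\Cc)}\sum_{\Aa\in W}\gamma_\Aa'(x)^{it}g_\Aa(x),
\]
where, with the principal branch in the middle factor,
\[
g_\Aa(x)=\Big(\frac{\gamma_\Aa'(x)}{\tau}\Big)^{\sigma}\cdot\Big(1+\frac{u}{x-x_\Aa}\Big)^{-2s}\cdot\frac{v}{y+v-\gamma_\Aa(x+u)},\qquad x\in I_j.
\]
Each of the three factors is $O(1)$ in $C^1(I_j)$:
\begin{itemize}
\item For the first, $\gamma_\Aa'\asymp\tau$ and $(\log\gamma_\Aa')'=-2/(x-x_\Aa)=O(1)$ on $I_j$, while $|\sigma|\le B$.
\item The logarithm of the second has $C^1$ norm $O(h|s|)=O(1)$.
\item The denominator of the third has modulus at least $h$, by \eqref{eq:close}. So this factor has modulus at most $2$, and its derivative has modulus at most $2h^{-1}|\gamma_\Aa'(x+u)|\ll\tau/h\le1$.
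\end{itemize}
Expand the square, apply Lemma~\ref{lem:osc} with $g=g_\Aa\overline{g_\Bb}$, and use $\mu(I_\Cc)\asymp h^\delta$. This gives
\begin{equation}\label{eq:square}
\int_{I_j}|K(x,u;y,v)|^2\,d\mu(x)\ll h^{-2\delta}\tau^{2\sigma}\sum_{\Aa\in W}\sum_{\Bb\in W}\big(1+T|x_\Aa-x_\Bb|\big)^{-\beta/2}.
\end{equation}

All poles lie in a fixed bounded set, so Lemma~\ref{lem:poles} gives $\#W\ll\rho^{-\delta}$. For fixed $\Aa$, split the inner sum into the ranges $|x_\Aa-x_\Bb|\le\rho$ and $2^k\rho<|x_\Aa-x_\Bb|\le2^{k+1}\rho$, where $k\ge0$ and $2^k\rho\ll1$. By Lemma~\ref{lem:poles} and the inequality $\beta/2<\delta$, the inner sum is
\[
\ll1+\sum_{k\ge0,\ 2^k\rho\ll1}2^{k\delta}\,(2^k\rho T)^{-\beta/2}\ll1+\rho^{-\delta}T^{-\beta/2}=2,
\]
where the last equality is the choice of $\rho$ in \eqref{eq:param}. Hence the left side of \eqref{eq:square} is
\[
\ll h^{-2\delta}\tau^{2\sigma}\rho^{-\delta}=T^{2(\delta-\sigma)}\rho^{2\sigma-\delta}=T^{\kappa(\sigma)},
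\]
uniformly in $j$, $u$, $y$ and $v$. Sum over $j$ and integrate in $u$, $y$ and $v$ against their probability measures. We obtain $\iint|K|^2\,d\nu\,d\nu\ll T^{\kappa(\sigma)}$, and Lemma~\ref{lem:kernel} completes the proof of Proposition~\ref{prop:main}. \qed

\end{document}
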